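# Mixing time series as functions of independent noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

Limit theory for time series rests either on mixing conditions or on a representation of the data as a function of i.i.d. noise. We study when the first assumption implies the second. Wiener conjectured that a stationary sequence with trivial remote past is a causal function of i.i.d. noise. This is false in general, but we prove that it is true whenever past and future have a joint density. In particular, every absolutely regular sequence with countably many values has a causal representation. In contrast, we construct a bounded 1-dependent sequence that has none, although it is a function of future noise with arbitrarily fast decaying memory. For finite-valued functions of two-sided noise, the critical approximation rate for the existence of a causal representation is $1/k$. Finally, every absolutely regular sequence is near epoch dependent on an i.i.d. sequence, with error probability at most $48k^{-1}\sum_{j\le k}\beta_j$ at range $k$. The order $1/k$ cannot be improved, even under 1-dependence.

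## 1. Introduction

Every asymptotic test for time series needs an assumption on the serial dependence, and two kinds are in common use. One is a mixing condition. The other is that the data are generated from i.i.d. noise $(\varepsilon_t)$ by
$$X_t=f(\varepsilon_t,\varepsilon_{t-1},\ldots),\tag{1}$$
where $f$ depends little on its remote arguments.

Change-point analysis uses both. Aue et al. (2009) test for a constant covariance matrix under (1). Dehling, Vogel, Wendler and Wied (2017) test for a constant Kendall's tau when the data are near epoch dependent on an absolutely regular sequence. The underlying limit theory has also been developed twice. See Giraudo (2026) for $U$-statistics under absolute regularity, and Wu (2005), Berkes, Liu and Wu (2014) and Jirak (2016) for the theory based on (1). It is well known that (1) does not imply mixing (Andrews, 1984). This paper is about the converse.

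The question of which sequences can be written in the form (1) goes back to Wiener (1958). By Kolmogorov's zero-one law, the remote past of such a sequence is trivial. Wiener's conjecture, as formulated by Rosenblatt (2009), is that this condition is also sufficient. Rosenblatt (1960) confirmed it for countable Markov chains. Rosenblatt (2009) observed that it fails in general, because ergodic theory provides sequences with trivial remote past that are not even two-sided functions of i.i.d. noise. That obstruction is absent under absolute regularity (Friedman and Ornstein, 1970). Three questions remain:

1. Does absolute regularity imply (1)?
2. Can a two-sided function of i.i.d. noise always be rewritten in the form (1), using different noise?
3. How local a representation does a given mixing rate guarantee?

The answer to the first question is yes for discrete data and for data observed with continuous noise, at any mixing rate. For general real-valued data it is no, even under 1-dependence. The answer to the second is no, even for finite-valued data. For the third we give a general bound, and show that its order is exact for the class of sequences with summable mixing coefficients. One consequence is that the absolutely regular sequence in the assumptions of Dehling et al. (2017) cannot be replaced by an i.i.d. sequence without losing generality.

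The positive result on causality rests on a coupling lemma: two laws that are close in total variation can be coupled, with small error probability, by a rule that never looks ahead. The negative results rest on a chain of constraints that forces any causal mechanism to carry information from the infinite past.

Section 2 gives the existence theorem for causal representations, and Section 3 gives the counterexamples. Section 4 treats rates of near epoch dependence. Section 5 relates the results and methods to earlier work. Appendix A develops the couplings, Appendix B the obstruction to causality, and Appendix C contains the proofs of the theorems.

We write $x_{(a,b]}=(x_{a+1},\ldots,x_b)$ and $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. Stationary means strictly stationary. The data take values in a standard Borel space $S$. Hence conditional laws and densities can be chosen measurably in all parameters, and a draw from a conditional law can be generated from an independent uniform variable. We use these facts without further comment.

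## 2. Existence of Causal Representations

Let $X=(X_t)_{t\in\mathbb Z}$ be stationary. Denote by $P^-$ and $P^+$ the laws of the past $X^-=(X_t)_{t\le0}$ and the future $X^+=(X_t)_{t\ge1}$.

**Definition 2.1.**

(i) The coefficient $\beta_k$ is the total variation distance between the joint law of $(X_t)_{t\le0}$ and $(X_t)_{t\ge k}$ and the product of their laws. The sequence is *absolutely regular* if $\beta_k\to0$, and *1-dependent* if $\beta_2=0$.

(ii) A *representation* of $X$ consists of an i.i.d. sequence $(\varepsilon_t)$ and a measurable function $f$ such that $\big(f((\varepsilon_{t+i})_{i\in\mathbb Z})\big)_{t\in\mathbb Z}$ has the law of $X$. We then identify the two sequences. The representation is *causal* if it has the form (1).

The law of the noise is arbitrary, and the noise need not be recoverable from the data.

**Assumption 2.2.** The law of $(X^-,X^+)$ has a density $\rho$ with respect to $P^-\otimes P^+$.

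This holds, for instance, if the mutual information between past and future is finite. Under this assumption Wiener's criterion is correct.

**Theorem 2.3.** *Under Assumption 2.2, the following are equivalent.*

*(i) $X$ has a causal representation.*

*(ii) The $\sigma$-field $\bigcap_n\sigma(X_t:t\le-n)$ is trivial.*

*(iii) $X$ is absolutely regular.*

No Markov property, continuity of transition probabilities or mixing rate is required. In two important cases, absolute regularity already implies Assumption 2.2.

**Corollary 2.4.** *Let $X$ be stationary and absolutely regular.*

*(i) If $S$ is countable, then $X$ has a causal representation.*

*(ii) If $S=\mathbb R^d$ and $(e_t)$ is an i.i.d. sequence, independent of $X$, whose terms have a Lebesgue density, then $(X_t+e_t)$ has a causal representation.*

Thus every absolutely regular series in $\mathbb R^d$ is of the form (1) after arbitrarily fine rounding, or after an arbitrarily small continuous measurement error is added.

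## 3. Sequences without a Causal Representation

The rounding and the measurement error cannot be dispensed with.

**Theorem 3.1.** *There is a bounded, real-valued, stationary and 1-dependent sequence $X$ that has no causal representation.*

*Moreover, given any positive numbers $(\eta_k)_{k\ge1}$, it can be chosen of the form $X_t=f(\varepsilon_t,\varepsilon_{t+1},\ldots)$, with $(\varepsilon_t)$ i.i.d. and*
$$|X_0-f_k(\varepsilon_0,\ldots,\varepsilon_k)|\le\eta_k,\qquad k\ge1,$$
*for suitable measurable functions $f_k$.*

Consequently, none of the $\alpha$-, $\beta$-, $\rho$-, $\phi$- or $\psi$-mixing conditions implies (1), at any rate of decay. Theorem 2.3 becomes false if a gap of a single observation is allowed between past and future in Assumption 2.2. Also, the class (1) is not closed under time reversal, however short the memory.

For discrete data, sufficiently short two-sided memory does imply causality. For a given representation, put
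$$a_k=\inf_{f_k}P\big(X_0\ne f_k(\varepsilon_{-k},\ldots,\varepsilon_k)\big),\tag{2}$$
where the infimum is over all measurable functions.

**Theorem 3.2.**

*(i) If $S$ is countable and $X$ has a representation with $\sum_ka_k<\infty$, then $X$ has a causal representation.*

*(ii) For every $\gamma<1$ there is a finite-valued stationary sequence that has a representation with $a_k=O(k^{-\gamma})$, but no causal representation.*

## 4. Rates of Near Epoch Dependence

We now allow two-sided representations. These exist for every absolutely regular sequence, and their memory is controlled by the mixing coefficients alone.

**Theorem 4.1.** *Every stationary, absolutely regular sequence has a representation with*
$$a_k\le\frac{48}{k}\sum_{j=1}^k\beta_j\qquad\text{for all }k\ge1.$$

For summable coefficients the bound has order $1/k$. Faster mixing does not improve this order.

**Theorem 4.2.** *Let $\eta_k>0$ tend to zero. There is a bounded, real-valued, stationary and 1-dependent sequence $X$ with the following property. For every i.i.d. sequence $(\varepsilon_t)$ that is jointly stationary with $X$, and all measurable functions $f_k$,*
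$$P\big(X_0\neq f_k(\varepsilon_{-k},\ldots,\varepsilon_k)\big)\ge10^{-6}k^{-1}\quad\text{for all }k\ge1,$$
$$P\big(|X_0-f_k(\varepsilon_{-k},\ldots,\varepsilon_k)|>\eta_k\big)\ge10^{-6}k^{-1}\quad\text{for infinitely many }k.$$

Consider the $L_2$ approximation constants $\|X_0-E(X_0\mid\varepsilon_{-k},\ldots,\varepsilon_k)\|_2$. For bounded data with $\sum\beta_j<\infty$, Theorem 4.1 makes them $O(k^{-1/2})$. Theorem 4.2, with $\eta_k=1/\log(k+1)$, shows that $O(k^{-1/2-\delta})$ may be impossible for every $\delta>0$ and every choice of the noise. This is the customary "size $-1/2$" condition of the econometric literature; see Wooldridge and White (1988).

Similarly, Assumption 2.2 of Dehling et al. (2017) requires approximations within $k^{-6}$, with error probability $o(k^{-6})$, by functions of $2k+1$ terms of an absolutely regular sequence. The sequence in Theorem 4.2 meets that assumption with itself as the underlying sequence. For $\eta_k=k^{-6}$, it meets it with no i.i.d. sequence.

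## 5. Previous Results

Causal representations of Markov chains were constructed by Rosenblatt (1959, 1960) and Hanson (1963). Ornstein and Weiss (1975) studied one-sided codings in ergodic theory. For chains with infinite memory, Comets, Fernández and Ferrari (2002) obtain (1) by regeneration. Their method needs the variations of the transition probabilities to decay roughly like $1/k$ or faster. Positive finite-state chains with square summable variations are absolutely regular (Gallesco, Gallo and Takahashi, 2018), so Corollary 2.4 covers all of them.

Two kinds of negative result are known. The first excludes every representation, as in the example of Kalikow (1982). The second excludes causal representations with extra properties, for instance that the noise and the data generate the same filtration. This is the subject of Vershik's theory; see Émery and Schachermayer (2001) and Hoffman and Rudolph (2002). Theorems 3.1 and 3.2 exclude all causal representations, including those in which the noise carries hidden information about future observations. We know of no earlier example that has a two-sided representation but no causal one.

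Aaronson et al. (1989), Burton, Goulet and Meester (1993) and Holroyd and Liggett (2016) constructed 1-dependent sequences that are not functions of two, or of any fixed number of, consecutive i.i.d. variables. Theorem 4.2 quantifies how far from such functions a 1-dependent sequence can be. For discrete finitely dependent sequences, Smorodinsky (1992) and Spinka (2020) obtained finitary codings, and we claim no novelty for Theorem 4.1 in that case.

Several of our tools have known origins. Gluing longer and longer blocks is a standard device of Ornstein theory, and Lemma A.1 is the maximal coupling of Goldstein (1979). Couplings that do not look ahead are the causal transport plans of Lassalle (2018). The random functions in Appendix B are a variant of the two-source extractors of Chor and Goldreich (1988). The proof of Theorem 4.2 uses the correlations of Popescu and Rohrlich (1994) and the argument behind the Bell inequality of Clauser et al. (1969).

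## 6. Conclusion

Wiener's criterion holds when past and future have a joint density, and in particular every discrete absolutely regular sequence is causal. It fails for a 1-dependent real-valued sequence. Two-sided representations exist under absolute regularity, but no mixing rate guarantees an error of smaller order than $1/k$.

We have not characterized causal representability for arbitrary stationary sequences, and Theorem 2.3 comes without a rate. We also do not know whether an analogue of Theorem 4.2 holds for finite-valued 1-dependent sequences.

## Appendix

Parts A and B are independent of each other. Part C derives the theorems from them.

## A. Couplings and the Gluing Construction

Let $P_h$ be the conditional law of $X^+$ given $X^-=h$.

A *channel* is a family of measurable maps $\Psi_\ell(h,x,v)\in S^\ell$, $\ell\ge1$, with the following property. Let $H\sim P^-$, let $\xi$ be distributed as $X_{(0,\ell]}$, and let $V$ be uniform on $[0,1]$, all independent. Put $Y=\Psi_\ell(H,\xi,V)$. Then $(H,Y)$ is distributed as $(X^-,X_{(0,\ell]})$. Thus a channel modifies an independent block so that it continues a given past.

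The channel has *errors* $d(j)\in[0,1]$ if $P(Y_j\ne\xi_j)\le d(j)$ for all $j\le\ell$. It is *causal* if $Y_j=\psi_j(H,\xi_1,\ldots,\xi_j,V)$ for maps $\psi_j$ that do not depend on $\ell$.

**Lemma A.1.** *There is a channel with errors $d(j)=\beta_j$.*

*Proof.* Let $\mu$ and $\nu$ be the marginals of $P^+$ and $P_h$ on $S^\ell$. We couple them in steps $j=1,\ldots,\ell$.

At step $j$, take the parts of $\mu$ and $\nu$ that are still uncoupled, and form the minimum of their marginals on the coordinates $j,\ldots,\ell$. Couple this mass so that these coordinates agree. Draw the earlier coordinates from the conditional laws under the respective uncoupled parts. After step $\ell$, couple the remainders independently.

Each of the first $j$ steps removes the same measure from both marginals on $j,\ldots,\ell$. After step $j$, the remaining marginals are mutually singular. The remaining mass therefore equals the total variation distance between $\mu$ and $\nu$ on these coordinates, and its mean over $h$ is at most $\beta_j$. Draw $Y$ from its conditional law given $\xi$ under this coupling. ∎

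This coupling looks ahead. The next one does not. Put
$$\omega(x)=x\big(1+\log(1/x)\big),\qquad\omega(0)=0.$$
On $[0,1]$ this function is continuous, concave and strictly increasing, with $\omega(1)=1$.

**Lemma A.2.** *Let $\mu,\nu$ be laws on $S^m$, let $\xi\sim\mu$, and let $V$ be an independent uniform variable. There are maps $\psi_t$, depending measurably on $(\mu,\nu)$, such that $Y_t=\psi_t(\xi_1,\ldots,\xi_t,V)$ satisfies*
$$Y\sim\nu,\qquad P(Y\ne\xi)\le\omega(\|\mu-\nu\|).$$

*Proof.* Let $\mu_t,\nu_t$ be the marginals on the first $t$ coordinates. Let $D_t\in[0,\infty]$ be the density of $\nu_t$ divided by that of $\mu_t$, both taken with respect to $\mu_t+\nu_t$. Put $D_0=1$ and $M_t=\min_{s\le t}D_s$. Then $M_t\mu_t\le\nu_t$.

Draw an independent uniform variable $U$, and let $\tau$ be the largest $t\le m$ with $M_t(\xi)\ge U$. Set $Y_t=\xi_t$ for $t\le\tau$. If $\tau<m$, draw the remaining coordinates from a kernel $R_\tau(\xi_{(0,\tau]},\cdot)$, specified below. The event $\{\tau\ge t\}$ is determined by $U$ and $\xi_{(0,t]}$, so this rule has the required form.

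The law of $\xi_{(0,t]}$ on $\{\tau\ge t\}$ is $M_t\mu_t$. Let $\sigma_t$ be its law on $\{\tau=t\}$. By backward induction we construct measures $\lambda_t\le\nu$ on $S^m$ whose marginal on the first $t$ coordinates is $M_t\mu_t$.

Start with $\lambda_m=M_m\mu$. Given $\lambda_{t+1}$, the marginal of $\nu-\lambda_{t+1}$ on the first $t$ coordinates is
$$\nu_t-(M_t\mu_t-\sigma_t)\ge\sigma_t.$$
Let $R_t$ be the conditional law of the last $m-t$ coordinates under $\nu-\lambda_{t+1}$. Then $\lambda_t=\lambda_{t+1}+\sigma_t\otimes R_t$ has both required properties. The law of $Y$ is $\lambda_0$. It has mass one and is dominated by $\nu$, so it equals $\nu$.

For $0<u<1$ let $A_u=\{M_m<u\}$. Decomposing according to the first $t$ with $D_t<u$ gives $\nu(A_u)\le u\mu(A_u)$. Hence $(1-u)\mu(A_u)\le\|\mu-\nu\|$, and
$$P(\tau<m)=\int_0^1\mu(A_u)\,du\le\int_0^1\min\Big(1,\frac{\|\mu-\nu\|}{1-u}\Big)du=\omega(\|\mu-\nu\|).\qquad∎$$

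**Lemma A.3.** *Let $X$ be absolutely regular and satisfy Assumption 2.2. For every $\eta>0$ there is a causal channel with*
$$\limsup_{n\to\infty}\frac1n\sum_{j=1}^nd(j)\le3\eta.$$

*Proof.* A *history* of length $n\in\{0,1,\ldots,\infty\}$ is a value $h$ of $X_{(-n,0]}$. We extend the notation $P_h$ to finite histories, and write $hw$ for $h$ followed by the word $w$. For almost every history, $P_h$ has a density $\rho(h,\cdot)$ with respect to $P^+$, namely
$$\rho(X_{(-n,0]},y)=E\big(\rho(X^-,y)\mid X_{(-n,0]}\big).$$
This martingale converges in $L_1(P^-\otimes P^+)$. Therefore
$$\kappa_m:=\sup_{m\le n\le\infty}E\|P_{X_{(-n,0]}}-P_{X_{(-m,0]}}\|\longrightarrow0.\tag{3}$$

For an integer $g$ and $L\ge1$, define
$$\bar\rho(h,y)=\int_{S^g}\min\{\rho(hw,y),L\}\,P_h(dw).$$
Without the truncation, this is the conditional density of $(X_t)_{t>g}$ given $h$. By Jensen's inequality, for every $n\le\infty$,
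$$E\int|\bar\rho(X_{(-n,0]},y)-1|\,P^+(dy)\le2\beta_{g+1}+\int(\rho-L)^+\,d(P^-\otimes P^+).$$
Fix $g$ and $L$ so that the right side is at most $\eta/8$. Call $h$ *good* if $\int|\bar\rho(h,y)-1|\,P^+(dy)\le1/8$. A history of any given length is good with probability at least $1-\eta$.

Let $h,h'$ be good. Then $\bar\rho(h,\cdot)$ and $\bar\rho(h',\cdot)$ are both at least $1/2$ on a set of $P^+$-measure at least $1/2$. Draw $w,w'\in S^g$ independently from $P_h$ and $P_{h'}$. Since $\min(a,b)\ge\min(a,L)\min(b,L)/L$ for $a,b\ge0$,
$$E\big(1-\|P_{hw}-P_{h'w'}\|\big)\ge\frac1L\int\bar\rho(h,y)\bar\rho(h',y)\,P^+(dy)\ge\frac1{8L}.\tag{4}$$
Put $c=1-\omega(1-1/(8L))>0$.

We define the channel for an infinite input $\xi\sim P^+$, in rounds of length $g+m$. At the start of a round, let $h'$ be the input so far, and let $h$ be $H$ followed by the output so far. A round is a *success* if its last $m$ input and output symbols agree. Each step uses fresh auxiliary randomness.

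- After a success, apply Lemma A.2 to the marginals of $P_{h'}$ and $P_h$ on the next $g+m$ coordinates.
- After a failure, and in the first round, draw the first $g$ output symbols $w$ from $P_h$, independently of the input symbols $w'$. Then apply Lemma A.2 to the marginals of $P_{h'w'}$ and $P_{hw}$ on the remaining $m$ coordinates.

The rule is causal. Hence, given everything generated before a step, the future input has its conditional law given the input so far, and Lemma A.2 applies. The output of each step has the correct conditional law given its own history. It follows that $(H,Y)$ is distributed as $(X^-,X^+)$. In particular, $h$ and $h'$ are each distributed as a history of $X$.

Let $u_i$ be the probability that round $i$ fails. After a success, $h$ and $h'$ end with the same $m$ symbols. By (3) and the concavity of $\omega$, the probability that round $i$ succeeds and round $i+1$ fails is at most $\omega(2\kappa_m)$. After a failure with two good histories, (4) and concavity give a conditional success probability of at least $c$. Thus
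$$u_{i+1}\le\omega(2\kappa_m)+u_i-c(u_i-2\eta),$$
and so $\limsup_i u_i\le2\eta+\omega(2\kappa_m)/c$.

With $d(j)=P(Y_j\ne\xi_j)$, the upper limit in the lemma is at most $g/(g+m)+\limsup_iu_i$. Neither $g$ nor $c$ depends on $m$, so it suffices to take $m$ large. ∎

**Lemma A.4.** *For each $r\ge0$ let a channel with errors $d_r$ be given. Let $1=m_0<m_1<\cdots$ be integers, and let $A_r$ be geometric on $\{1,2,\ldots\}$ with mean $m_r$. If $\sum_rE\,d_r(A_r)<\infty$, then $X$ has a representation. It is causal if all the channels are causal.*

*Proof.* Let $\varepsilon_t=(U_t,X_t^0,(H_t^r,V_t^r)_{r\ge0})$, with all components independent. Here $U_t$ and $V_t^r$ are uniform, $X_t^0$ is distributed as $X_0$, and $H_t^r\sim P^-$.

Call $t$ an *$r$-mark* if $U_t\le1/m_r$. An *$r$-block* begins at an $r$-mark and ends just before the next one. The $0$-blocks are single points, and every $(r+1)$-block is a union of $r$-blocks.

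We construct sequences $X^r$ with the following property: given $U=(U_t)$, the restrictions of $X^r$ to the $r$-blocks are independent, and each is distributed as a segment of $X$. This holds for $X^0$.

To define $X^{r+1}$ on an $(r+1)$-block beginning at $s$, set $h=H_s^r$ and visit its $r$-blocks from left to right. On each, pass $X^r$ through channel $r$, using the current $h$ and the variable $V^r$ at the start of that $r$-block. The output defines $X^{r+1}$ there and is appended to $h$.

Given $U$, each input block is independent of the current $h$, which has law $P^-$. So the property passes to $X^{r+1}$, and
$$P(X_0^{r+1}\ne X_0^r\mid U)\le d_r(A_r),\tag{5}$$
where $A_r$ is the position of $0$ within its $r$-block. This position is geometric with mean $m_r$.

By the Borel–Cantelli lemma, $X_t^r$ is almost surely constant for large $r$. A fixed finite interval lies in a single $r$-block with probability tending to one, so the limit has the law of $X$. The construction commutes with shifts. If the channels are causal, then by induction $X_t^r$ depends only on $(\varepsilon_s)_{s\le t}$, and so does the limit. ∎

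## B. An Obstruction to Causality

Fix $\theta\in(1,2]$ and an integer $K>3/(\theta-1)$. Define
$$r_j=\lceil\theta^j\rceil,\quad\ell_j=2^{r_j},\quad n_j=32Kr_j,\quad T_j=\lceil\ell_j/n_j\rceil,\quad\pi_j=\ell_j^{-K}.$$
We have $r_{j+1}\le2r_j$ and $r_{j+1}/r_j\to\theta$. Hence, for all large $j$,
$$3\ell_j\le\ell_{j+1}\le\ell_j^2,\quad n_j\le\frac{\ell_j}8,\quad2^{-\ell_j}\le\pi_j,\quad\frac{\pi_{j+1}}{\pi_j}\le\ell_j^{-3},\quad\pi_{j+1}^{-T_j}\le2^{\ell_j/8}.\tag{6}$$
Binary strings are added coordinatewise modulo 2. Let $\mathcal Z_j$ be the set of binary strings of length $(2\ell_{j+1}+1)(\ell_{j+1}+n_{j+1})$. This length is at most $\ell_j^5$ for large $j$.

**Lemma B.1.** *For all large $j$ there is a map $\chi_j:\mathcal Z_j\times\{0,1\}^{\ell_j}\to\{0,1\}^{n_j}$ with the following property. For any distinct $z_1,\ldots,z_{T_j}$ and any $w_1,\ldots,w_{T_j}$, the system*
$$\chi_j(z_i,b)=w_i,\qquad i=1,\ldots,T_j,$$
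*has at most $2^{\ell_j/2}$ solutions $b$.*

*Proof.* Drop the index $j$, and choose all values of $\chi$ independently and uniformly. For a given system, the strings $b$ are solutions independently of each other, each with probability $2^{-nT}\le2^{-\ell}$. The probability of at least $L=2^{\ell/2}$ solutions is therefore at most $\binom{2^\ell}{L}2^{-\ell L}\le1/L!$. There are at most $2^{(\ell^5+n)T}\le2^{2\ell^6}$ systems, which is less than $L!$ for large $\ell$. ∎

Fix $j_0$ such that (6) and Lemma B.1 hold for $j\ge j_0$, and fix the maps $\chi_j$. Only these $j$ are used below.

Let $X$ be stationary, and suppose that $B_t=B(X_t)$ are independent fair bits. For each $j$ and each $s\in\mathbb Z$, let $W_j(s)$ and $Y_j(s)$ be random strings in $\{0,1\}^{n_j}$ such that

- $W_j(s)$ is a function of $(X_t)_{t\le s}$;
- $Y_j(s)$ is a function of $(X_t)_{t\le s+\ell_j}$.

Put
$$Z_j(s)=\big(B_{(s,s+\ell_j]},Y_j(s)\big),\qquad Z_j'(s)=\big(Z_{j+1}(u)\big)_{s-3\ell_{j+1}\le u\le s-\ell_{j+1}}\in\mathcal Z_j.$$
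Note that $Z_j'(s)$ is a function of $(X_t)_{t\le s}$. Call $s$ a *$j$-link* if
$$\chi_j\big(Z_j'(s),B_{(s,s+\ell_j]}\big)=W_j(s)+Y_j(s).\tag{7}$$
Let $I_j=\{-3\ell_j,\ldots,-2\ell_j\}$. If $s\in I_j$ and $u\in I_{j+1}$, then by (6), $Z_{j+1}(u)$ is one of the entries of $Z_j'(s)$.

**Lemma B.2.** *Suppose that, almost surely, $I_j$ contains a $j$-link for all large $j$. Then $X$ has no causal representation.*

*Proof.* Suppose that (1) holds. We show that a link passes unpredictability from $Z_{j+1}$ to $Z_j$. Unpredictability then travels from the remote past to a fixed finite time, which is impossible.

*Step 1: choice of constants.* Choose $q$ and bits $\hat B_t=\varphi(\varepsilon_{t-q},\ldots,\varepsilon_t)$ with $P(\hat B_0\ne B_0)\le1/12000$. Let $F$ be the event that
$$\#\{t\in(-n,0]:\hat B_t\ne B_t\}\le n/1200\qquad\text{for all }n\ge1.$$
By the maximal ergodic inequality, $P(F)\ge0.9$.

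Next choose $J\ge j_0$ so large that $\ell_J\ge400q$, that
$$\sum_{j\ge J}(\ell_j+1)\big(\ell_j^{-2}+2^{-\ell_j/16}\big)\le0.1,\tag{8}$$
and that, with probability at least $0.9$, every $I_j$ with $j\ge J$ contains a $j$-link.

Let $\mathcal G=\sigma(\varepsilon_t:t>-N)$. For a finite-valued variable $Z$, let $p(Z)$ denote $P(Z=z\mid\mathcal G)$ evaluated at $z=Z$. Call $Z_j(s)$ *heavy* if $p(Z_j(s))>\pi_j$, and *light* otherwise. By martingale convergence, $p(Z_J(s))\to1$ almost surely as $N\to\infty$. Fix $N$ such that, with probability at least $0.9$, all $Z_J(s)$ with $s\in I_J$ are heavy.

If $\ell_j\ge N$ and $s\in I_j$, causality makes $Z_j(s)$ independent of $\mathcal G$. It is then light, since $p(Z_j(s))\le2^{-\ell_j}$.

With probability at least $0.7$, all three events above occur. In that case choose $j$-links $s_j\in I_j$ for $j\ge J$. There is a $j$ for which $Z_j(s_j)$ is heavy and $Z_{j+1}(s_{j+1})$ is light. The latter implies $p(Z_j'(s_j))\le\pi_{j+1}$. Thus the union of the events
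$$E_{j,s}=F\cap\{s\text{ is a }j\text{-link},\ p(Z_j(s))>\pi_j,\ p(Z_j'(s))\le\pi_{j+1}\},\qquad j\ge J,\ s\in I_j,$$
has probability at least $0.7$. We will contradict this, using (8), by proving
$$P(E_{j,s})\le\ell_j^{-2}+2^{-\ell_j/16}.\tag{9}$$
Fix $j$ and $s$. Drop them from the notation where possible, and write $\mathbf b=B_{(s,s+\ell]}$.

*Step 2: a small set of exceptional strings.* Let $\nu$ be the conditional law of $(Z',W)$ given $\mathcal G$, restricted to those $(z,w)$ with $P(Z'=z\mid\mathcal G)\le\pi_{j+1}$. By causality, $(Z',W)$ is a function of $(\varepsilon_t)_{t\le s}$. Hence $\nu$ depends only on $(\varepsilon_t)_{-n<t\le s}$ with $n=N$, and is independent of $(\varepsilon_t)_{t>s}$. Define
$$Q(b,y)=\nu\{(z,w):\chi(z,b)=w+y\},\qquad\mathcal B=\{b:Q(b,y)>T\pi_{j+1}\text{ for some }y\}.$$

Suppose that $Q(b,y)>T\pi_{j+1}$. Consider the $T$-tuples of pairs $(z_i,w_i)$ with distinct $z_i$ and with $\chi(z_i,b)=w_i+y$ for all $i$. Each value of $z$ has $\nu$-mass at most $\pi_{j+1}$, so these tuples have $\nu^{\otimes T}$-mass at least
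$$\prod_{i=0}^{T-1}\big(Q(b,y)-i\pi_{j+1}\big)\ge\pi_{j+1}^T.$$
For fixed $y$, each tuple is counted for at most $2^{\ell/2}$ strings $b$, by Lemma B.1. Summing over $y$ and using (6), we obtain
$$|\mathcal B|\le2^{n_j}2^{\ell/2}\pi_{j+1}^{-T}\le2^{3\ell/4}.\tag{10}$$

Given $\mathcal G$, the variable $Z$ has at most $1/\pi_j$ heavy values $(b,y)$. By (7), the event $E_{j,s}\cap\{Z=(b,y)\}$ has conditional probability at most $Q(b,y)$. Therefore
$$P(E_{j,s},\ \mathbf b\notin\mathcal B)\le T\pi_{j+1}/\pi_j\le\ell^{-2}.\tag{11}$$

*Step 3: the string $\mathbf b$ is rarely exceptional.* Let $\hat{\mathbf b}$ be $\hat B_{(s,s+\ell]}$ with its first $q$ entries replaced by zero. It is measurable with respect to $\mathcal H=\sigma(\varepsilon_t:t>s)$.

Let $G$ be the event that $\mathbf b$ and $\hat{\mathbf b}$ have Hamming distance at most $\ell/200$. Since $(s,s+\ell]\subset(-3\ell,0]$ and $q\le\ell/400$, we have $F\subset G$. A Hamming ball of radius $\ell/200$ has $v\le2^{\ell/16}$ elements, because the binary entropy of $1/200$ is less than $1/16$.

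Let $\mathcal N$ be the union of these balls around the points of $\mathcal B$. It is independent of $\mathcal H$. Put $u=P(G\mid\mathcal H)$ and $u'=P(\hat{\mathbf b}\in\mathcal N\mid\mathcal H)$. Since $\mathbf b$ is uniform, $P(G,\hat{\mathbf b}=c)\le v2^{-\ell}$ for every string $c$. Thus, by (10),
$$E(uu')=\sum_cP(c\in\mathcal N)\,P(G,\hat{\mathbf b}=c)\le E|\mathcal N|\,v2^{-\ell}\le v^22^{-\ell/4}\le2^{-\ell/8}.$$
It follows that
$$P(G,\ \mathbf b\in\mathcal B)\le E\min(u,u')\le\big(E(uu')\big)^{1/2}\le2^{-\ell/16}.$$
Together with (11), this proves (9). ∎

## C. Proofs of Sections 2, 3 and 4

**Proof of Theorem 2.3 (Wiener's criterion).** Kolmogorov's zero-one law shows that (i) implies (ii).

Assume (ii). By stationarity,
$$2\beta_k=\int E\Big|E\big(\rho(X^-,y)\mid X_t,\ t\le1-k\big)-1\Big|\,P^+(dy).$$
For almost every $y$ we have $E\rho(X^-,y)=1$. So the integrand is at most 2, and it tends to zero by reverse martingale convergence. This gives (iii).

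Assume (iii). By Lemma A.3, choose for each $r$ a causal channel such that the Cesàro means of $d_r$ have upper limit at most $2^{-r}$. The quantity $E\,d_r(A_r)$ is an Abel mean of $d_r$, and the upper limit of the Abel means does not exceed that of the Cesàro means. We can therefore choose $1=m_0<m_1<\cdots$ with $E\,d_r(A_r)\le2^{1-r}$. Lemma A.4 gives (i). ∎

**Proof of Corollary 2.4 (discrete and noisy data).** Adding an independent i.i.d. sequence does not increase $\beta_k$. In case (ii), rename the sum $X$. It remains to verify Assumption 2.2.

Fix $g$, and write $X^+=(w,y)$ with $w=X_{(0,g]}$. In both cases, the conditional law of $w$ given $(X^-,y)$ has a density with respect to a fixed $\sigma$-finite measure $\lambda$, namely counting measure or Lebesgue measure. Let $p(w\mid y)$ be the conditional density given $y$ alone.

Split the law of $(X^-,y)$ into its absolutely continuous and singular parts with respect to the product of its marginals. The singular part has mass at most $\beta_{g+1}$. The portion of the law of $(X^-,w,y)$ that comes from the other part is absolutely continuous with respect to $P^-(dh)\lambda(dw)P^+(dy)$. It is carried by the set $\{p(w\mid y)>0\}$, on which this measure is equivalent to the product of the laws of $X^-$ and $X^+$.

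Hence $(X^-,X^+)$ falls into any given $P^-\otimes P^+$-null set with probability at most $\beta_{g+1}$. Let $g\to\infty$. ∎

**Proof of Theorem 3.1 (the 1-dependent counterexample).** We use Appendix B with $\theta=2$. Let $\mathcal W_j(s)=(s-3\ell_{j+1},s+\ell_j]$.

Take fair bits $B_t$, and uniform strings $C_j(s,t)\in\{0,1\}^{n_j}$ for $t\in\mathcal W_j(s)$, all independent. Let $\varepsilon_t$ consist of $B_t$ and all the $C_j(s,t)$, indexed by $j$ and $t-s$. This sequence is i.i.d. Define
$$Y_j(s)=\sum_{s<t\le s+\ell_j}C_j(s,t),\qquad\Gamma_j(s)=\chi_j\big(Z_j'(s),B_{(s,s+\ell_j]}\big)+\sum_{t\in\mathcal W_j(s)}C_j(s,t).$$
The string $\Gamma_j(s)$ is a function of the noise in $\mathcal W_j(s)$. We record it at the time immediately before this window:
$$X_t=\Big(\varepsilon_t,\ \big(\Gamma_j(t+3\ell_{j+1})\big)_{j\ge j_0}\Big).$$
Then $X_t$ is a fixed function of $(\varepsilon_t,\varepsilon_{t+1},\ldots)$. Put
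$$W_j(s)=\Gamma_j(s)+\sum_{t\in\mathcal W_j(s),\,t\le s}C_j(s,t).$$
This is a function of $(X_t)_{t\le s}$, and every $s$ is a $j$-link. By Lemma B.2, $X$ has no causal representation.

We check 1-dependence. The variables $(X_t)_{t<0}$ consist of three groups:

- the noise at negative times;
- the strings $\Gamma_j(s)$ with $\mathcal W_j(s)\subset(-\infty,0)$, which are functions of that noise;
- the strings $\Gamma_j(s)$ with $0\in\mathcal W_j(s)$.

Condition on $B_0$ and on all noise at times other than $0$. A string $\Gamma_j(s)$ of the third group then equals $C_j(s,0)$ plus a function of the variables $C_{j+1}(\cdot,0)$. If we also condition on all $C_i(\cdot,0)$ with $i>j$, the third-group strings of level $j$ are independent and uniform, while those of higher levels are fixed. Hence all strings of the third group are independent and uniform, whatever the noise at times other than $0$.

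It follows that $(X_t)_{t<0}$ is independent of $(\varepsilon_t)_{t>0}$, and therefore of $(X_t)_{t>0}$.

Finally, $X_0$ is a sequence of bits $x_1,x_2,\ldots$, where $x_i$ depends only on $\varepsilon_0,\ldots,\varepsilon_{k_i}$ for some $k_i\ge1$. Choose positive weights with $w_{i+1}\le w_i/3$ and $w_i\le2^{-i}\min_{k\le k_i}\eta_k$. Replace each symbol by $\sum_iw_ix_i$. This map is bounded and has a measurable inverse on its range, so both properties are preserved. Omitting the terms with $k_i>k$ changes the sum by at most $\eta_k$. ∎

**Proof of Theorem 3.2 (the threshold for discrete data).**

(i) Approximate $X_t$ at range $n-t$ for $t\le0$, and at range $t-n-1$ for $t\ge2n+1$. The first family of approximations depends on $(\varepsilon_t)_{t\le n}$ and the second on $(\varepsilon_t)_{t>n}$, so they are independent. Comparing both the joint laws and the product laws gives $\beta_{2n+1}\le4\sum_{k\ge n}a_k$. Now apply Corollary 2.4.

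(ii) Choose $\theta\in(1,2]$ with $\theta^{-2}>\gamma$. Let $\varepsilon_t=(B_t,R_t)$ consist of independent bits, where $B_t$ is fair and $P(R_t=1)=\lambda:=2^{-1/\theta}$. Put $Y_j(s)=0$.

Call $s$ a *$j$-site* if $s-r_j,\ldots,s-1$ is a maximal run of ones in $R$. At a $j$-site, split the $32Kr_j$ bits of $\chi_j(Z_j'(s),B_{(s,s+\ell_j]})$ into $r_j$ words of $32K$ bits. Call these words $\Gamma_{s-r_j},\ldots,\Gamma_{s-1}$. No conflict arises, because maximal runs are disjoint and the $r_j$ are distinct. Set $\Gamma_t=0$ elsewhere.

The sequence $X_t=(B_t,R_t,\Gamma_t)$ is stationary and finite-valued. With $W_j(s)=(\Gamma_{s-r_j},\ldots,\Gamma_{s-1})$, every $j$-site is a $j$-link.

A given $s$ is a $j$-site with probability $(1-\lambda)^2\ell_j^{-1/\theta}$, and these events are independent for positions at least $r_j+2$ apart. Thus $I_j$ contains no $j$-site with probability at most
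$$\exp\big(-(1-\lambda)^2\ell_j^{1-1/\theta}/(r_j+2)\big).$$
These bounds are summable. By the Borel–Cantelli lemma and Lemma B.2, $X$ has no causal representation.

For large $k$, choose $j$ with $4\ell_j\le k<4\ell_{j+1}$. The value $X_0$ can be computed from $\varepsilon_{-k},\ldots,\varepsilon_k$ unless $0$ lies in a run of at least $r_j$ ones. Hence $a_k\le r_j\ell_j^{-1/\theta}$. Since $k<4\ell_{j+1}\le8\ell_j^\theta$, we obtain $a_k=O(k^{-1/\theta^2}\log k)=O(k^{-\gamma})$. ∎

**Proof of Theorem 4.1 (upper bound on the memory).** Put $\bar\beta(k)=k^{-1}\sum_{j\le k}\beta_j$. If $\beta_1=0$, then $X$ is i.i.d. and there is nothing to prove. Otherwise $\bar\beta$ is positive, non-increasing and tends to zero, while $k\bar\beta(k)$ is non-decreasing.

Let $m_0=1$, and let $m_{r+1}$ be the least power of two with $\bar\beta(m_{r+1})\le\bar\beta(m_r)/2$. Since $\bar\beta(2m)\ge\bar\beta(m)/2$, we also have $\bar\beta(m_{r+1})\ge\bar\beta(m_r)/4$.

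Apply the construction of Lemma A.4 with the channel of Lemma A.1 at every stage. This is permitted, because
$$E\beta_{A_r}\le\bar\beta(m_r)+\beta_{m_r}\le2\bar\beta(m_r).$$

Fix $k$, and let $E_r$ be the event that both $[-k,0]$ and $[1,k]$ contain an $r$-mark. Let $R$ be the largest $r$ for which $E_r$ occurs. Then $X_0^R$ is a function of $\varepsilon_{-k},\ldots,\varepsilon_k$, and (5) gives
$$P(X_0\ne X_0^R)\le\sum_{r\ge0}E\big(\beta_{A_r}\mathbf 1_{E_{r+1}^c}\big).$$
The variable $\beta_{A_r}$ is non-increasing in each $U_t$, and the indicator is non-decreasing. By Harris's inequality for independent variables, their covariance is non-positive. Also $P(E_{r+1}^c)\le2e^{-k/m_{r+1}}$. Therefore
$$a_k\le16\sum_{r\ge1}\bar\beta(m_r)e^{-k/m_r}.$$
In this sum, the terms with $m_r\ge k$ contribute at most $2\bar\beta(k)$. For $m_r<k$ we use $\bar\beta(m_r)\le(k/m_r)\bar\beta(k)$. These terms contribute at most $\bar\beta(k)\sum_{i\ge0}2^ie^{-2^i}\le\bar\beta(k)$. Hence $a_k\le48\bar\beta(k)$. ∎

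**Proof of Theorem 4.2 (lower bound on the memory).**

*Step 1: a sequence for one range.* Fix $k$. Let $M_t$ be Bernoulli variables with mean $1/(400k)$, and let $G_t$ be fair bits, all independent. Call $t$ a *mark* if $M_t=1$. Given $(M,G)$, and independently for each pair of consecutive marks $s<t$, choose bits $C_s,\ldots,C_{t-1}$ uniformly subject to
$$C_s+\cdots+C_{t-1}=G_sG_t\pmod2.$$
The sequence $N_t=(M_t,G_t,C_t)$ is stationary and takes eight values.

It is also 1-dependent. Condition on $(M,G)$ and delete $C_0$. The remaining bits in the interval containing $0$ are then independent and fair. So $(C_t)_{t<0}$ and $(C_t)_{t>0}$ are conditionally independent. Their conditional laws depend only on $(M_t,G_t)_{t\le0}$ and on $(M_t,G_t)_{t>0}$, respectively, and these two families are independent.

*Step 2: it is hard to approximate at range $k$.* Let $(\varepsilon_t)$ be i.i.d. and jointly stationary with $N$. Let $\tilde N_t=\varphi(\varepsilon_{t-k},\ldots,\varepsilon_{t+k})$ take the same eight values. We claim that
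$$P(\tilde N_0\ne N_0)>6\cdot10^{-6}/k.\tag{12}$$
If not, then $N$ and $\tilde N$ agree on the window $(-2402k,2402k]$ with probability at least $0.97$.

In this window let $s$ be the last mark not exceeding $-2k$, and let $t$ be the first mark exceeding $2k$. If such a mark is missing, use the corresponding end of the window. Define, modulo 2,
$$x=G_s,\qquad y=G_t,\qquad a=\sum_{s\le i\le0}C_i,\qquad b=\sum_{0<i<t}C_i.$$
The bits $x$ and $y$ are fair. We have $a+b=xy$ unless one of the two marks is missing or $(-2k,2k]$ contains a mark. Thus $P(a+b\ne xy)\le2e^{-6}+0.01<0.015$.

Compute $\tilde x,\tilde y,\tilde a,\tilde b$ in the same way from $\tilde N$. Then $\tilde x$ and $\tilde y$ have means in $[0.47,0.53]$, and
$$P(\tilde a+\tilde b\ne\tilde x\tilde y)<0.045.\tag{13}$$

Split the noise into a left part (times up to $-k$), a middle part (times in $(-k,k]$) and a right part. Then $\tilde x$ depends only on the left part, and $\tilde y$ only on the right part. The bit $\tilde a$ does not depend on the right part, and $\tilde b$ does not depend on the left part.

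Take two independent copies of the left part, two of the right part and one of the middle part. If $\tilde a+\tilde b=\tilde x\tilde y$ holds in all four combinations, then adding the four equations gives
$$0=(\tilde x_1+\tilde x_2)(\tilde y_1+\tilde y_2)\pmod 2.$$
The right side equals 1 with probability at least $(2\cdot0.47\cdot0.53)^2>0.24$. Hence $P(\tilde a+\tilde b\ne\tilde x\tilde y)>0.06$. This contradicts (13) and proves (12).

*Step 3: all ranges.* Choose $(k_j)_{j\ge1}$ so that the terms with odd index run through $1,2,4,\ldots$, while the terms with even index increase and satisfy $\eta_{k_j}<16^{-j}/4$. Take independent sequences $N^{(j)}$ as in Step 1, with $k=k_j$ and values labelled $0,\ldots,7$. Put
$$X_t=\sum_{j\ge1}16^{-j}N_t^{(j)}.$$
This sequence is bounded, stationary and 1-dependent, and $X_t$ determines every $N_t^{(j)}$.

For any $k$, apply (12) with some $k_j\in[k,2k)$. This gives the first assertion. Two possible values of $X_0$ with different $j$-th digits are more than $16^{-j}/2$ apart. For even $j$, an approximation of $X_0$ within $\eta_{k_j}$ therefore determines $N_0^{(j)}$. Applying (12) at these ranges gives the second assertion. ∎
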